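\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb}
\usepackage[margin=2.3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\title{Minimal mass blow-up for an inhomogeneous NLS equation\\ from the conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We study the equation $i\partial_tu+\Delta u+k(x)|x|^{-b}|u|^{\frac{4-2b}{N}}u=0$ in $\R^N$, with $0<b<\min\{2,N\}$. Cardoso and Farah showed that it has minimal mass blow-up solutions if $k$ is constant near the origin. We give a short proof, based on the conservation laws, the virial identity and the sharp Gagliardo-Nirenberg inequality. It applies whenever $x\cdot\nabla k=O(|x|^{2+\alpha})$ at the origin for some $\alpha>0$.
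\end{abstract}

\section{Introduction}

This note is concerned with $H^1(\R^N)$ solutions of the inhomogeneous nonlinear Schr\"odinger (INLS) equation
\begin{equation}\label{INLS}
i\partial_tu+\Delta u+k(x)|x|^{-b}|u|^{\sigma-2}u=0,\qquad \sigma=2+\frac{4-2b}{N},
\end{equation}
where $N\ge1$, $0<b<\min\{2,N\}$ and $k\in C^1(\R^N)$ is real valued. The flow preserves the $L^2$ norm and the energy
\[
E[u]=\frac12\int|\nabla u|^2\,dx-\frac1\sigma\int k(x)|x|^{-b}|u|^\sigma\,dx .
\]

For a constant $k>0$ the equation is mass critical. Let $Q_k$ be the ground state, that is, the positive radial $H^1$ solution of $-\Delta Q+Q=k|x|^{-b}Q^{\sigma-1}$. Genoud \cite{Ge12} proved that solutions with $\|u_0\|_{L^2}<\|Q_k\|_{L^2}$ are global, and that the pseudo-conformal symmetry produces blow-up solutions with $\|u_0\|_{L^2}=\|Q_k\|_{L^2}$. These were classified by Combet-Genoud \cite{CG16}.

A variable coefficient destroys this symmetry. That case was studied by Cardoso-Farah \cite{CF24} under the following hypotheses.
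\begin{itemize}
\item[(\emph{H1})] $k$ and $\nabla k$ are bounded, and $k(0)>0$.
\item[(\emph{H2})] $x\cdot\nabla k$ is bounded.
\end{itemize}
They identified $\|Q_{k(0)}\|_{L^2}$ as the threshold for global existence. Accordingly, a solution with this $L^2$ norm that blows up in finite time is called a \emph{minimal mass blow-up solution}. Their existence theorem \cite[Theorem 1.6]{CF24} says that if $k$ is constant near the origin, then there is such a solution with any given blow-up time $T>0$. Our purpose is to give a simpler proof, which yields the following stronger statement at no extra cost.

\begin{thm}\label{main}
Let (H1) and (H2) hold, and suppose that for some $\alpha,\ell_0,C_0>0$
\begin{equation}\label{flat}
|x\cdot\nabla k(x)|\le C_0|x|^{2+\alpha}\quad\text{for}\quad|x|<\ell_0 .
\end{equation}
Then for every $T>0$ there are a solution $u\in C([0,T);H^1)$ of \eqref{INLS} and a constant $C>0$ such that
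\[
\|u(t)\|_{L^2}=\|Q_{k(0)}\|_{L^2}\quad\text{and}\quad \frac{1}{C(T-t)}\le\|\nabla u(t)\|_{L^2}\le\frac{C}{T-t},\quad\text{for all}\quad t\in[0,T).
\]
\end{thm}

The proof in \cite{CF24} follows Merle \cite{Me90}. One solves \eqref{INLS} with data taken from the explicit blow-up solution at times close to the blow-up time, and passes to the limit. The difficulty is to bound these solutions uniformly. In \cite{CF24} this is done by showing that they stay exponentially close to the explicit solution, by means of a weighted dispersive estimate proved in Lorentz spaces, a singular integral inequality, a bootstrap and a rescaling. For $b=0$, coefficients that are not locally constant were treated by Banica-Carles-Duyckaerts \cite{BCD11}, Rapha\"el-Szeftel \cite{RS11}, Matsui \cite{Ma21} and Fan-Wang \cite{FW24}, using modulation theory and the linearized operator. The order of vanishing in \eqref{flat} is that of \cite{Ma21}. We do not reach the endpoint $\alpha=0$, which corresponds to \cite{RS11,FW24}.

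We keep Merle's approximate solutions, but we never estimate their difference with the explicit solution (and so we do not obtain the exponential closeness). Instead we use that, at minimal mass and bounded energy, the gradient can be large only if almost all the mass sits near the origin. It is therefore enough to show that the mass spreads out. This holds because the pseudo-conformal energy is small, which forces the mass to travel along rays issued from the blow-up point. No dispersive estimate, bootstrap or linearization is needed.

Several ingredients are borrowed. The pseudo-conformal law goes back to Ginibre-Velo \cite{GV79}, and Lemma \ref{Banica} is due to Banica \cite{Ba04}. The two are familiar from the classification of minimal mass solutions; see Merle \cite{Me93} and Combet-Genoud \cite{CG16}. Lemma \ref{weighted} is a variant of the weighted inequalities of Ogawa-Tsutsumi \cite{OT91} and Cardoso-Farah \cite{CF22}, and Lemma \ref{conc} starts from the usual IMS localization formula. To our knowledge, what is new is the use of these tools to construct the solution.

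The same lemmas give short proofs of the other theorems stated in the introduction of \cite{CF24}. We include them as a complement; they play no role in the proof of Theorem \ref{main}.

\begin{thm}[{\cite[Theorems 1.1, 1.4 and 1.5]{CF24}}]\label{below}
Let (H1) hold.
\begin{itemize}
\item[(i)] Solutions with $\|u_0\|_{L^2}<\|Q_{k(0)}\|_{L^2}$ are global.
\item[(ii)] A minimal mass blow-up solution with blow-up time $T$ satisfies $|u(t)|^2\rightharpoonup\|Q_{k(0)}\|_{L^2}^2\delta_0$ as $t\uparrow T$.
\item[(iii)] If $x\cdot\nabla k\le-c_0|x|^{1+\alpha_0}$ near the origin, with $c_0>0$ and $0<\alpha_0<1$, then no minimal mass blow-up solution exists.
\end{itemize}
\end{thm}

\begin{thm}[{cf.\ \cite[Theorems 1.2 and 1.3]{CF24}}]\label{above}
Let (H1) and (H2) hold.
\begin{itemize}
\item[(i)] If $x\cdot\nabla k\le0$ in $\R^N$, then every solution with negative energy blows up in finite time.
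\item[(ii)] If $x\cdot\nabla k\le0$ near the origin, then for every $\varepsilon>0$ some solution with $\|u_0\|_{L^2}=\|Q_{k(0)}\|_{L^2}+\varepsilon$ blows up in finite time.
\end{itemize}
\end{thm}

In Sect.~\ref{Not} we fix the notation and recall standard facts. Sect.~\ref{Conc} contains two estimates for functions in $H^1$. Theorem \ref{main} is proved in Sect.~\ref{MM}, and Theorems \ref{below} and \ref{above} in Sect.~\ref{Rest}.

\section{Notation and preliminary results}\label{Not}

Multiplying $u$ by $k(0)^{1/(\sigma-2)}$, we may and do assume that $k(0)=1$. We write $Q=Q_1$, $\|\cdot\|=\|\cdot\|_{L^2}$ and $\Sigma=\{v\in H^1: xv\in L^2\}$. The letters $c,C$ denote positive constants. The energy of the equation with $k\equiv1$ is denoted by
\[
F[v]=\frac12\|\nabla v\|^2-\frac1\sigma\int|x|^{-b}|v|^\sigma\,dx .
\]
We shall use three standard facts.

\medskip\noindent\emph{Local theory} (Cazenave \cite[Theorem 4.3.1]{Ca03}, Genoud-Stuart \cite[Appendix K]{GS08}). Data in $H^1$ give rise to a maximal solution of class $C(I;H^1)\cap C^1(I;H^{-1})$, whose mass and energy are conserved. At a finite endpoint of $I$ we have $\|\nabla u(t)\|\to\infty$. Uniqueness holds among solutions of class $L^\infty H^1\cap W^{1,\infty}H^{-1}$. Only the boundedness of $k$ matters here.

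\medskip\noindent\emph{Sharp Gagliardo-Nirenberg inequality} (Genoud \cite{Ge12}; see also \cite{GS08} for the decay of $Q$). We have $Q\in\Sigma$, $F[Q]=0$ and, for all $v\in H^1$,
\begin{equation}\label{GN}
\frac1\sigma\int|x|^{-b}|v|^\sigma\,dx\le\frac12\Big(\frac{\|v\|}{\|Q\|}\Big)^{\sigma-2}\|\nabla v\|^2 .
\end{equation}
In particular, $F[v]\ge0$ whenever $\|v\|\le\|Q\|$.

\medskip\noindent\emph{Virial identities} (\cite[Section 6.5]{Ca03}, \cite[Lemma 7]{CG16}, \cite[Proposition 4.1]{Fa16}). If $\psi(t,x)$ is smooth and real, and is bounded together with its first derivatives on compact time intervals, then
\begin{equation}\label{flux}
\frac{d}{dt}\int\psi|u|^2\,dx=\int\partial_t\psi\,|u|^2\,dx+2\im\int\bar u\,\nabla\psi\cdot\nabla u\,dx .
\end{equation}
Under (\emph{H1}) and (\emph{H2}), a solution with data in $\Sigma$ stays in $\Sigma$, and $V(t)=\|xu(t)\|^2$ is a $C^2$ function with
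\begin{equation}\label{virial}
V'=4\im\int\bar u\,x\cdot\nabla u\,dx,\qquad V''=16E[u]+\frac8\sigma\int(x\cdot\nabla k)|x|^{-b}|u|^\sigma\,dx .
\end{equation}
The references treat constant $k$. A variable $k$ enters that computation only through the identity $\operatorname{div}(k|x|^{-b}x)=((N-b)k+x\cdot\nabla k)|x|^{-b}$, which produces the last term.

\medskip
Finally, let $v\in H^1$ and let $\theta$ be a smooth real function with $v\nabla\theta\in L^2$. Expanding the square gives
\begin{equation}\label{phase}
F[e^{i\theta}v]=F[v]+\im\int\bar v\,\nabla\theta\cdot\nabla v\,dx+\frac12\|v\nabla\theta\|^2,
\end{equation}
and the same formula holds for $E$.

\begin{lemma}[Banica \cite{Ba04}]\label{Banica}
If moreover $\|v\|\le\|Q\|$, then
\[
\Big|\im\int\bar v\,\nabla\theta\cdot\nabla v\,dx\Big|\le\sqrt{2F[v]}\,\|v\nabla\theta\| .
\]
\end{lemma}
\begin{proof}
By \eqref{phase} and \eqref{GN}, $s\mapsto F[e^{is\theta}v]$ is a nonnegative polynomial of degree at most two. Hence its discriminant is not positive.
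\end{proof}

\section{Concentration estimates}\label{Conc}

Define
\[
\rho(x)=\frac{|x|}{\sqrt{1+|x|^2}},\qquad\chi(x)=\frac1{\sqrt{1+|x|^2}},\qquad P_\alpha[v]=\int\rho^{2+\alpha}|x|^{-b}|v|^\sigma\,dx .
\]
Then $\rho^2+\chi^2=1$, $\rho\le\min\{1,|x|\}$ and $|\nabla\rho|\le1$. The first lemma expresses that the nonlinearity is subcritical away from the origin.

\begin{lemma}\label{weighted}
Let $0\le\alpha<b$ and $M>0$. For all $v\in H^1$ with $\|v\|\le M$,
\[
P_\alpha[v]\le C_M\|\rho v\|^\alpha\big(1+\|\rho\nabla v\|^2\big)^{1-b/2}.
\]
\end{lemma}
\begin{proof}
Let $J=\int\rho^2|v|^{2+4/N}dx$. Since $|x|^{-b}\le\rho^{-b}$, H\"older's inequality gives
\[
P_\alpha[v]\le\int\big(\rho^2|v|^{2+4/N}\big)^{1-b/2}(\rho|v|)^\alpha|v|^{b-\alpha}\,dx\le J^{1-b/2}\|\rho v\|^\alpha\|v\|^{b-\alpha}.
\]
So it suffices to show that $J\le C_M(1+\|\rho\nabla v\|^2)$. If $N\ge3$, this follows from the H\"older and Sobolev inequalities:
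\[
J\le\|v\|^{4/N}\|\rho v\|_{L^{2N/(N-2)}}^2\le C_M\|\nabla(\rho v)\|^2 .
\]
If $N\le2$, put $f=\rho|v|^2$. Then $J=\|f\|^2$ for $N=2$, and $J\le\|v\|^2\|f\|_{L^\infty}^2$ for $N=1$. In both cases the Sobolev inequality in $W^{1,1}$ yields
\[
J\le C_M\|\nabla f\|_{L^1}^2\le C_M\big(\|v\|^2+2\|v\|\|\rho\nabla v\|\big)^2. \qedhere
\]
\end{proof}

At or below the minimal mass, $F$ controls the potential energy away from the origin. It also controls the whole gradient, unless the mass concentrates.

\begin{lemma}\label{conc}
Let $0\le\alpha<b$. For all $v\in H^1$ with $\|v\|\le\|Q\|$,
\begin{align}
P_\alpha[v]&\le C\|\rho v\|^\alpha(1+F[v])^{1-b/2},\label{pot}\\
\|\rho v\|^2\|\nabla v\|^2&\le C(1+F[v]).\label{grad}
\end{align}
\end{lemma}
\begin{proof}
Integration by parts gives
\[
\|\nabla(\chi v)\|^2=\|\chi\nabla v\|^2-\int\chi\Delta\chi\,|v|^2\,dx=\|\chi\nabla v\|^2+O(1).
\]
Also $1-\chi^\sigma=1-(1-\rho^2)^{\sigma/2}\le\frac\sigma2\rho^2$. Therefore, by Lemma \ref{weighted} and Young's inequality,
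\begin{equation}\label{IMS}
F[v]-F[\chi v]\ge\frac12\|\rho\nabla v\|^2-\frac12P_0[v]-C\ge\frac14\|\rho\nabla v\|^2-C .
\end{equation}
Since $F[\chi v]\ge0$, we get $\|\rho\nabla v\|^2\le C(1+F[v])$, and \eqref{pot} follows from Lemma \ref{weighted}.

Next, $\|\chi v\|^2\le\|Q\|^2-\|\rho v\|^2$, and $1-(1-s)^p\ge\min\{1,p\}\,s$ for $s\in[0,1]$ and $p>0$. Hence \eqref{GN} implies
\[
F[\chi v]\ge c\|\rho v\|^2\|\nabla(\chi v)\|^2\ge c\|\rho v\|^2\|\chi\nabla v\|^2-C .
\]
Adding this to \eqref{IMS}, and using $\|\rho v\|\le\|Q\|$ and $\rho^2+\chi^2=1$, we obtain \eqref{grad}.
\end{proof}

\section{Minimal mass blow-up solution}\label{MM}

In this section $k$ is as in Theorem \ref{main}. Decreasing $\alpha$, we assume that $\delta:=b-\alpha>0$. Integrating \eqref{flat} along rays, and using (\emph{H1}) and (\emph{H2}) for $|x|\ge\ell_0$, we find
\begin{equation}\label{k}
|k-1|+|x\cdot\nabla k|\le C\rho^{2+\alpha}\quad\text{in}\quad\R^N .
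\end{equation}
By \eqref{pot} and Young's inequality, it follows that
\begin{equation}\label{EF}
|E[v]-F[v]|\le CP_\alpha[v]\le\tfrac12F[v]+C\quad\text{whenever}\quad\|v\|\le\|Q\| .
\end{equation}

We shall construct a solution on $(0,T]$ that blows up as $t\downarrow0$, and then reverse time. The approximate solutions depend on a speed $a$, which will be taken large.

\begin{prop}\label{unif}
For every $T>0$ there is $a\ge1$ such that, for every $\tau\in(0,T)$, the solution of \eqref{INLS} with
\[
u(\tau,x)=e^{i|x|^2/4\tau}(a\tau)^{-N/2}Q\Big(\frac{x}{a\tau}\Big)
\]
exists on $[\tau,T]$ and satisfies there, with $C$ independent of $\tau$,
\begin{equation}\label{bounds}
\|u(t)\|=\|Q\|,\qquad\|xu(t)\|\le Cat,\qquad\|\nabla u(t)\|\le C\Big(a+\frac1t\Big).
\end{equation}
\end{prop}

\begin{proof}
Let $a\ge1$, and let $t\in[\tau,T]$ belong to the interval of existence. The constants below do not depend on $a,\tau,t$ or $T$. We have $u(t)\in\Sigma$ and $\|u(t)\|=\|Q\|$. Set
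\[
w(t)=e^{-i|x|^2/4t}u(t).
\]
Then $w(\tau)$ is a rescaling of $Q$, so it is real and $F[w(\tau)]=0$.

\medskip\noindent\emph{Step 1: the energy.} By \eqref{phase}, $F[u(\tau)]=\frac18a^2\|xQ\|^2$. Conservation of energy and \eqref{EF} give
\begin{equation}\label{Fu}
1+F[u(t)]\le Ca^2 .
\end{equation}
By \eqref{virial} and Lemma \ref{Banica} with $\theta=|x|^2$, we have $|V'|\le Ca\sqrt V$. Since $\sqrt{V(\tau)}=a\tau\|xQ\|$, this yields $\|xu(t)\|\le Cat$. As $\rho\le|x|$, we deduce from \eqref{pot} that
\begin{equation}\label{Pt}
P_\alpha[w(t)]=P_\alpha[u(t)]\le C(at)^\alpha a^{2-b}=Ca^{2-\delta}t^\alpha .
\end{equation}

\medskip\noindent\emph{Step 2: the pseudo-conformal energy is small.} By \eqref{phase} and \eqref{virial}, $t^2E[w]=t^2E[u]-\frac t8V'+\frac18V$, and so
\[
\frac d{dt}\big(t^2E[w]\big)=\frac t8\big(16E[u]-V''\big)=-\frac t\sigma\int(x\cdot\nabla k)|x|^{-b}|u|^\sigma\,dx .
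\]
By \eqref{k} and \eqref{Pt}, the right-hand side is $O(a^{2-\delta}t^{1+\alpha})$. By \eqref{EF} and \eqref{Pt}, we also have $t^2E[w]-t^2F[w]=O(a^{2-\delta}t^{2+\alpha})$. Integrating from $\tau$, where $F[w]$ vanishes, and dividing by $t^2$, we get
\begin{equation}\label{Fw}
F[w(t)]\le Ca^{2-\delta}t^\alpha .
\end{equation}

\medskip\noindent\emph{Step 3: the mass spreads out.} Let
\[
\psi(t,x)=\rho\Big(\frac x{at}\Big)^2,\qquad m(t)=\int\psi|u|^2\,dx,\qquad\text{so that}\quad m(\tau)=\|\rho Q\|^2 .
\]
We have $\partial_t\psi+\frac xt\cdot\nabla\psi=0$ and $\im(\bar u\nabla u)=\im(\bar w\nabla w)+\frac x{2t}|u|^2$. Hence \eqref{flux} becomes
\[
m'=2\im\int\bar w\,\nabla\psi\cdot\nabla w\,dx .
\]
Since $|\nabla\psi|\le2/(at)$, Lemma \ref{Banica} and \eqref{Fw} give $|m'(t)|\le Ca^{-\delta/2}t^{\alpha/2-1}$, which is integrable at $t=0$. Thus
\[
m(t)\ge\|\rho Q\|^2-Ca^{-\delta/2}T^{\alpha/2}\ge\tfrac12\|\rho Q\|^2,
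\]
provided that $a$ is large, depending on $T$ but not on $\tau$. We fix such an $a$.

Because $\rho(sx)\le(1+s)\rho(x)$ for $s>0$, the last inequality implies $(1+\frac1{at})\|\rho u(t)\|\ge c$. Now \eqref{grad} and \eqref{Fu} give
\[
\|\nabla u(t)\|\le\frac{Ca}{\|\rho u(t)\|}\le C\Big(a+\frac1t\Big).
\]
In particular, $u$ does not blow up in $[\tau,T]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u_n$ be the solutions given by Proposition \ref{unif} for a sequence $\tau_n\downarrow0$. On each interval $[s,T]$ with $s>0$, and for large $n$, they are bounded in $\Sigma$, which embeds compactly in $L^2$. By the equation, $\partial_tu_n$ is bounded in $H^{-1}$, and interpolation gives $\|u_n(t)-u_n(t')\|^2\le C_s|t-t'|$. By the Arzel\`a-Ascoli theorem, a subsequence converges in $C([s,T];L^2)$, for every $s>0$, to a function $u$. This function satisfies \eqref{bounds} on $(0,T]$.

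By \eqref{GN} applied to $u_n-u$, the convergence also holds in $C([s,T];L^\sigma(|x|^{-b}dx))$. Hence the nonlinear terms converge in $C([s,T];H^{-1})$, and $u$ solves \eqref{INLS}. By uniqueness and the blow-up alternative, $u$ coincides on $(0,T]$ with the solution issued from $u(T)$ given by the local theory. In particular, $u\in C((0,T];H^1)$.

Finally, by the uncertainty principle,
\[
\|Q\|^2=\|u(t)\|^2\le\frac2N\|xu(t)\|\|\nabla u(t)\|\le Cat\,\|\nabla u(t)\| .
\]
Together with \eqref{bounds}, this shows that $t\|\nabla u(t)\|$ is bounded above and below on $(0,T]$. The required solution is $\overline{u(T-t)}$.
\end{proof}

\section{Global existence, blow-up and non-existence}\label{Rest}

We no longer assume \eqref{flat}. For brevity, we write $d\mu=|x|^{-b}|u(t)|^\sigma dx$.

\begin{proof}[Proof of Theorem \ref{below}]
Suppose that $\|u_0\|\le\|Q\|$ and that $u$ blows up at a finite time $T$. For every $\varepsilon>0$ we have $|k-1|\le\varepsilon+C_\varepsilon\rho^2$. By \eqref{GN} and \eqref{pot},
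\[
F[u]\le E[u_0]+C\varepsilon\|\nabla u\|^2+C_\varepsilon(1+F[u])^{1-b/2}.
\]
Therefore $F[u(t)]=o(\|\nabla u(t)\|^2)$ as $t\uparrow T$. Then \eqref{GN} forces $\|u_0\|=\|Q\|$, which proves (i). Moreover, \eqref{grad} gives $\|\rho u(t)\|\to0$, which proves (ii).

Under the hypothesis of (iii), integration along rays and the boundedness of $k$ give $1-k\ge c\rho^{1+\alpha_0}-C\rho^2$ in $\R^N$. By \eqref{pot},
\[
E[u_0]\ge\tfrac12F[u]+c\int\rho^{1+\alpha_0}\,d\mu-C .
\]
So both $F[u(t)]$ and $\int\rho^{1+\alpha_0}d\mu$ are bounded. Put $\lambda=\|\nabla u(t)\|^{-1}$. Since $\sigma>2$, we have $\int d\mu=\sigma(\frac12\lambda^{-2}-F[u])\ge\lambda^{-2}$ for $t$ near $T$. Choose $r>\sigma N/(N-b)$, with $r<2N/(N-2)$ if $N\ge3$; this is possible because $b<2$. With $\kappa=N-b-N\sigma/r>0$, the H\"older and classical Gagliardo-Nirenberg inequalities give
\[
\int_{|x|<\varepsilon\lambda}d\mu\le C(\varepsilon\lambda)^\kappa\|u\|_{L^r}^\sigma\le C\varepsilon^\kappa\lambda^{-2}\le\tfrac12\lambda^{-2}
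\]
for a small fixed $\varepsilon$. Hence $\int\rho^{1+\alpha_0}d\mu\ge c\lambda^{\alpha_0-1}\to\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{above}]
Let $\phi=\rho^2$ and $z(t)=\int\phi|u|^2dx\ge0$. The localized form of \eqref{virial}, valid for $H^1$ solutions (see \cite{CF22} for constant $k$), is
\[
z''=4\re\int\nabla\bar u\cdot\nabla^2\phi\,\nabla u\,dx-\int\Delta^2\phi\,|u|^2dx-\frac{2(\sigma-2)}\sigma\int k\Delta\phi\,d\mu+\frac4\sigma\int\nabla\phi\cdot\Big(\nabla k-\frac{bkx}{|x|^2}\Big)d\mu .
\]
Here $\nabla\phi=2\chi^4x$, $\nabla^2\phi\le2(1-\rho^2)\mathrm{Id}$, $\chi^4=1+O(\rho^2)$ and $\Delta\phi=2N+O(\rho^2)$. In both cases of the theorem $x\cdot\nabla k\le A\rho^2$ for some $A\ge0$, with $A=0$ in case (i). Since $4N(\sigma-2)+8b=16$, Lemma \ref{weighted} gives
\[
z''\le16E[u_0]-8\|\rho\nabla u\|^2+CP_0[u]+C\le16E[u_0]+C_*,
\]
where $C_*$ depends only on $N$, $b$, $\|u_0\|$, $\|k\|_{L^\infty}$ and $A$. Thus $u$ blows up in finite time if $16E[u_0]<-C_*$.

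In case (i), we apply this to $R^{N/2}u(R^2t,Rx)$ with $R$ large. This function solves \eqref{INLS} with coefficient $k(Rx)$. Its energy is $R^2E[u_0]$, while $C_*$ is unchanged. In case (ii), we take $u_0=\gamma R^{N/2}Q(Rx)$ with $\gamma=1+\varepsilon/\|Q\|$. By dominated convergence, $R^{-2}E[u_0]\to F[\gamma Q]<0$ as $R\to\infty$, so a large $R$ again suffices.
\end{proof}

\end{document}
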